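\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\leff{\le_{\textsf{ff}}}
\def\lealg{\le_{\textsf{alg}}}
\def\AlgE{\textsf{AE}}
\def\rank{\textsf{rk}}
\def\cl{\textsf{cl}}
\def\inv{^{-1}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title{Algebraic extensions in free groups,\\ one fold at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Takahasi's theorem in the
form established by Miasnikov, Ventura and Weil: a finitely generated
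subgroup $H$ of a free group has finitely many algebraic extensions,
they can be computed, and every subgroup containing $H$ has exactly
one of them as a free factor.  Earlier proofs call on a separate
algorithm for recognizing free factors, and on a theorem about their
intersections.  Here all three assertions come from one lemma on
prefix-closed sets of words, together with the fact that a fold merges
at most two vertices.
\end{abstract}

\section{Introduction}

Every subgroup of a free group $F$ is free, but a basis of a subgroup
$H$ can seldom be completed to a basis of a larger subgroup $K$.
Takahasi~\cite{T} showed in 1951 that this failure is under finite
control: if $H$ is finitely generated, there is a finite list of
extensions of $H$ such that every $K$ containing $H$ has a free factor
on the list.  Proofs by means of Stallings graphs~\cite{St} were found
by Ventura~\cite{V}, by Margolis, Sapir and Weil~\cite{MSW}, and by
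Kapovich and Miasnikov~\cite{KM}.

Call $K$ an \emph{algebraic extension} of $H$ if no proper free factor
of $K$ contains $H$.  Miasnikov, Ventura and Weil~\cite{MVW} brought
the above work together in the following theorem, which is the subject
of this paper.

\medskip\noindent
\textit{Let $H$ be a finitely generated subgroup of $F$.  The
algebraic extensions of $H$ are finite in number, finitely generated
and computable.  Every subgroup $K$ containing $H$ has exactly one of
them as a free factor.  It is the least free factor of $K$ containing
$H$, and the greatest algebraic extension of $H$ inside $K$.}

\medskip\noindent
This combines Theorem~2.6, Propositions~3.7 and~3.9 and Theorem~3.16
of~\cite{MVW}; see also~\cite[Theorem~1.3]{MV}.

The proof in~\cite{MVW} has three layers.  The quotients of the
Stallings graph of $H$ supply a finite list.  A quoted result on
intersections of free factors gives uniqueness.  Finally, the list is
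pruned with the help of an algorithm that recognizes free factors.
Most of the work lies in the last layer, where one may use:
\begin{itemize}
\item Whitehead's algorithm~\cite{W}, as is done in~\cite{KM,MVW}.  It
rests on peak reduction or on the cut-vertex lemma, of which Heusener
and Weidmann~\cite{HW} gave a short proof by folds;
\item the length bound of Federer and J\'onsson for a complement of a
free factor \cite[Proposition~I.2.26]{LS};
\item the graphical criteria of Silva and Weil~\cite{SW} and of
Puder~\cite{P}, proved by analyzing how paths attached to a Stallings
graph can fold onto it; or
\item duality for modules over free group algebras, following Seidel,
Ernst-West and Puder~\cite{SEP}.
\end{itemize}

Our aim is to prove the whole theorem without any of these.  Let $P$
be the set of prefixes of the generators of $H$.  A map from the tree
$P$ to a labeled graph determines a subgroup, generated by the
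elements $pq\inv$ such that $p$ and $q$ have the same image.  If the
labeling is injective on the fundamental group, this subgroup is a
free factor of the group of the graph (Lemma~\ref{key}).  Applied to a
coset graph, this gives the finite list.  Applied in another basis, it
gives uniqueness.  Applied along a sequence of folds, it shows that
the members to be pruned are those obtained from a member of smaller
rank by adjoining a single element $pq\inv$ (Theorem~\ref{criterion}).
We use no automorphisms, length reduction or case analysis, and we
need neither the uniqueness of Stallings graphs nor Kurosh's theorem.

The statements are not new, and neither are all the ideas.  That a
subgraph carries a free factor is the idea behind~\cite{V,MSW,KM}; for
the finite list alone, our proof is a lighter version of theirs.  The
pruning criterion also follows from the theorems of~\cite{SW,P}.
Folding a wedge of graphs that represent complementary free factors is
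the starting point of~\cite{HW}, where the last fold is inspected to
find a cut vertex.  The main simplification here is the proof of
Theorem~\ref{criterion}.  We inspect instead the fold at which the
subgroup determined by $P$ becomes the whole group, and this yields
the algorithm at once.

Section~\ref{sec prelim} contains the facts we need about graphs, the
lemma, and Takahasi's theorem.  Section~\ref{sec alg} completes the
proof.  It also shows that the finite generation hypothesis, which is
absent from \cite[Theorem~3.16]{MVW}, cannot be dropped.
Section~\ref{sec abstract} recovers the applications to closure
operators and to equations, and Section~\ref{sec open} lists two
questions.

\section{Preliminaries}\label{sec prelim}

We write $F=F(A)$ for the free group with basis $A$, and identify its
elements with reduced words.  In algorithmic statements $A$ is finite
and subgroups are given by finite generating sets; elsewhere $A$ may
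be infinite.  We write $L\leff K$ if $L$ is a \emph{free factor} of
$K$, that is, if it is generated by part of a basis of $K$.  This
relation is transitive, and a proper free factor of a group of finite
rank has smaller rank.

The proof of the main theorem takes two textbook facts for granted.
First, the fundamental group of a connected graph has a basis indexed
by the edges outside any spanning tree.  Second, a generating set of a
free group of finite rank $n$ has at least $n$ elements, and is a
basis if it has exactly $n$ (Nielsen, see
\cite[Proposition~I.2.7]{LS}).

\subsection{Labeled graphs}\label{graphs}

A \emph{graph} is a connected directed graph $\Gamma$ with a base
vertex and with edges labeled in $A$.  Morphisms preserve base
vertices, directions and labels.  An edge labeled $a$ reads $a\inv$
when crossed backwards, so reading labels defines a homomorphism
$\pi_1(\Gamma)\to F$.  Its image is the \emph{group} $\gp\Gamma$ of
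$\Gamma$, and we call $\Gamma$ \emph{faithful} if it is injective.

The graph $\Gamma$ is \emph{folded} if no two edges with the same
label have the same origin or the same end.  If there are two such
edges, identifying them, along with their other endpoints, is a
\emph{fold} $\Gamma\to\Gamma'$.  A fold removes one edge and merges at
most one pair of vertices.  The following facts are
standard~\cite{St}; we include their proofs.

\begin{obs}\label{basic}
\begin{itemize}
\item[(i)] If $\Gamma$ is faithful and $\Delta$ is a connected
subgraph containing the base vertex, then $\gp\Delta\leff\gp\Gamma$.
\item[(ii)] A folded graph $\Gamma$ is faithful.  Two paths in it from
the base vertex, with labels $u$ and $v$, have the same end if and
only if $uv\inv\in\gp\Gamma$.
\item[(iii)] A fold of a graph has the same group, and a fold of a
faithful graph is faithful.
\end{itemize}
\end{obs}

\begin{proof}
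(i) Extend a spanning tree of $\Delta$ to one of $\Gamma$.

(ii) In a folded graph, a path without backtracking reads a reduced
word, and is determined by its origin and this word.  So $\Gamma$ is
faithful, and the end of a path from the base vertex depends only on
its label in $F$.  Now $uv\inv\in\gp\Gamma$ says that $u$ is the label
of a closed path at the base vertex followed by the second path, so
the ends agree.  The converse is clear.

(iii) It suffices to see that $\pi_1(\Gamma)\to\pi_1(\Gamma')$ is
onto.  Lift a closed path of $\Gamma'$ edge by edge.  Any gap lies
between the two merged vertices.  Bridge it by the two edges being
folded, which only adds a backtrack in $\Gamma'$.
\end{proof}

The \emph{coset graph} of a subgroup $K\le F$ has the cosets $Kg$ as
vertices, base vertex $K$, and an edge labeled $a$ from $Kg$ to $Kga$
for each $a\in A$.  It is folded and its group is $K$.  In particular
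$K$ is free.

Given finitely many generators of $K$, we can also take a wedge of
circles spelling them, and fold until the graph is folded.  By
Fact~\ref{basic}, the result is a finite faithful graph with group
$K$, in which the elements of $K$ are the reduced words read along
closed paths at the base vertex.  Hence we can compute $\rank(K)$,
test membership in $K$, and test equality of finitely generated
subgroups.

\subsection{Prefix-closed sets}

Let $P\subseteq F$ be a non-empty set containing all the prefixes of
its elements.  We view $P$ as a subtree of the Cayley graph of $F$,
with base vertex $1$.  For a subgroup $K\le F$ and for a morphism
$f\colon P\to\Gamma$, let
$$
K_P=\gp{K\cap PP\inv},\qquad
L_f=\gp{pq\inv \mid p,q\in P,\ f(p)=f(q)}.
$$

\begin{lem}\label{key}
We have $L_f=\gp{f(P)}$.  Hence $L_f\leff\gp\Gamma$ if $\Gamma$ is
faithful.  If $\Gamma$ is folded and has group $K$, then $L_f=K_P$.
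\end{lem}

\begin{proof}
If $f(p)=f(q)$, then $pq\inv$ labels a closed path at the base vertex
of $f(P)$.  Conversely, take such a closed path.  Its $i$-th edge is
the image of an edge of $P$, crossed from $p_i$ to $q_i$, say.  Its
label is therefore
$$
(p_1\inv q_1)(p_2\inv q_2)\cdots(p_n\inv q_n)
=(1\cdot p_1\inv)(q_1p_2\inv)\cdots(q_{n-1}p_n\inv)(q_n\cdot 1\inv).
$$
Each factor on the right lies in $L_f$, because $f(1)=f(p_1)$,
$f(q_i)=f(p_{i+1})$ and $f(q_n)=f(1)$.  The last two assertions follow
from Fact~\ref{basic}~(i) and~(ii).
\end{proof}

\begin{cor}\label{KP}
For every subgroup $K\le F$, we have $K_P\leff K$.
\end{cor}

\begin{proof}
Map $P$ to the coset graph of $K$ by $p\mapsto Kp$.
\end{proof}

\begin{cor}\label{meet}
If $M\leff K$ and $N\le K$, then $N\cap M\leff N$.
\end{cor}

\begin{proof}
Work in the free group $K$, with a basis part of which generates $M$.
Then $P=M$ is prefix-closed, and $N_P=N\cap M$.
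\end{proof}

\subsection{Takahasi's theorem}\label{sec Takahasi}

Let $H=\gp{h_1,\ldots,h_r}$.  From now on, $P$ is the finite set
consisting of $1$ and the prefixes of the $h_j$, and
$$
S=PP\inv,\qquad \calO(H)=\{\gp{H\cup X}\mid X\subseteq S\}.
$$
Thus $\calO(H)$ is an explicit finite list of finitely generated
extensions of $H$, including $H$ itself.  (It is the \emph{fringe}
of~\cite{V,MVW}, although we do not use this.)  Since each $h_j$ lies
in $S$, every $K\in\calO(H)$ is generated by elements of $S$, that is,
$K_P=K$.

\begin{thm}[Takahasi]\label{tak}
Every subgroup $K$ with $H\le K\le F$ has a free factor in $\calO(H)$,
namely $K_P$.
\end{thm}

\begin{proof}
The set $K\cap S$ contains the $h_j$, so $K_P\in\calO(H)$.  Apply
Corollary~\ref{KP}.
\end{proof}

\section{Algebraic extensions}\label{sec alg}

We write $H\lealg K$ if $K$ is an algebraic extension of $H$, and
$\AlgE(H)$ for the set of algebraic extensions of $H$ in $F$.

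\subsection{Algebraic closure of a subgroup}

\begin{thm}\label{closure}
Let $H\le K\le F$.
\begin{itemize}
\item[(i)] If $H$ or $K$ is finitely generated, there is a subgroup
$L$ such that $H\lealg L\leff K$.
\item[(ii)] Any such $L$ is the least free factor of $K$ containing
$H$, and the greatest algebraic extension of $H$ inside $K$.  In
particular it is unique.
\end{itemize}
\end{thm}

\begin{proof}
(i) Some free factor of $K$ of finite rank contains $H$: either $K$
itself, or the one generated by those elements of a basis of $K$ that
occur in the generators of $H$.  Let $L$ be such a factor of least
rank.

(ii) Suppose that $H\lealg N\le K$ and $H\le M\leff K$.  Then
$H\le N\cap M\leff N$ by Corollary~\ref{meet}, so $N\le M$.  Now take
$N=L$ for the first assertion, and $M=L$ for the second.
\end{proof}

The subgroup $L$ is the \emph{algebraic closure} $\cl_K(H)$.  By~(ii),
it consists of the elements that lie in every free factor of $K$
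containing $H$, which~\cite{MVW} calls $K$-algebraic over $H$.

A \emph{Takahasi family} for $H$ is a finite set of extensions of $H$
that contains a free factor of every extension of $H$.

\begin{cor}\label{finite}
If $H$ is finitely generated, then $\AlgE(H)\subseteq\calO(H)$.
Moreover, $\AlgE(H)$ is the least Takahasi family for $H$, and is the
set of $\leff$-minimal members of any Takahasi family.
\end{cor}

\begin{proof}
An algebraic extension has no proper free factor containing $H$.  So
it belongs to every Takahasi family, in particular to $\calO(H)$, and
is $\leff$-minimal there.  Any other extension $K$ has the proper free
factor $\cl_K(H)\in\AlgE(H)$.
\end{proof}

\subsection{Computing the algebraic extensions}

It remains to tell which members of $\calO(H)$ are algebraic.  We keep
the notation of Section~\ref{sec Takahasi}.

\begin{thm}\label{criterion}
A subgroup $K\in\calO(H)$ fails to be algebraic over $H$ if and only
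if $K=\gp{L,s}$ for some $L\in\calO(H)$ and $s\in S$ with
$\rank(L)<\rank(K)$.  Consequently, $\AlgE(H)$ is computable.
\end{thm}

\begin{proof}
If $L$ and $s$ exist, then a basis of $L$ together with $s$ is a
generating set of $K$ with at most $\rank(K)$ elements, hence a basis.
So $L$ is a proper free factor of $K$ containing $H$.

Conversely, let $M$ be a proper free factor of $K$ containing $H$.  By
Theorem~\ref{tak}, $M_P$ is one too.  The image of $P$ in the coset
graph of $M$ is a finite folded graph, whose group is $M_P$ by
Lemma~\ref{key}.  Complete a basis of $M_P$ to a basis of $K$, and
attach at the base vertex a circle spelling each new element.  We get
a finite faithful graph $\Gamma_0$ with group $K$, and a morphism
$P\to\Gamma_0$.  Fold until the graph is folded:
$$
P\longrightarrow\Gamma_0\longrightarrow\Gamma_1\longrightarrow\cdots
\longrightarrow\Gamma_m.
$$
Let $f_i\colon P\to\Gamma_i$ be the composite, and let $L_i=L_{f_i}$.
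Every $\Gamma_i$ is faithful with group $K$, so Lemma~\ref{key} shows
that every $L_i$ is a free factor of $K$, and that
$$
H\le M_P=L_0\le L_1\le\cdots\le L_m=K_P=K.
$$
The $L_i$ are generated by elements of $S$, so they lie in $\calO(H)$.

Since $L_0\ne K$, there is an index $i$ with $L_i\ne K=L_{i+1}$, and
then $\rank(L_i)<\rank(K)$.  A fold merges at most one pair of
vertices.  So the fibres of $f_{i+1}$ on the vertices of $P$ are those
of $f_i$, except that two of them, say those of $p$ and $q$, have been
united.  For $p'$ in the first and $q'$ in the second,
$$
p'q'^{-1}=(p'p\inv)(pq\inv)(qq'^{-1})\in L_i\,pq\inv L_i.
$$
Hence $K=\gp{L_i,pq\inv}$, as required.

The criterion involves finitely many comparisons of subgroups and of
ranks, and these are effective by Section~\ref{graphs}.
\end{proof}

Theorem~\ref{closure}, Corollary~\ref{finite} and
Theorem~\ref{criterion} together prove the theorem stated in the
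introduction.

\begin{example}
Let $F=F(a,b)$.  For $H=\gp{ab}$ we have $P=\{1,a,ab\}$ and
$\calO(H)=\{H,F\}$.  As $F=\gp{H,a}$ has larger rank than $H$, we get
$\AlgE(H)=\{H\}$.  For $H=\gp{a^2}$, the two members $H$ and $\gp a$
of $\calO(H)$ have the same rank, so both are algebraic.
\end{example}

\begin{remark}
The same argument proves the difficult direction of the criteria of
Silva and Weil~\cite{SW} and Puder~\cite[Theorem~1.1]{P}.  Suppose
that $H\leff K\in\calO(H)$, and take $M=H$, so that $L_0=H$.  Whenever
$L_i\ne L_{i+1}$, one element of $S$ is adjoined, and the rank rises
by exactly one since $L_i\leff L_{i+1}$ (Corollary~\ref{meet}).  So
$K$ is obtained from $H$ by adjoining $\rank(K)-\rank(H)$ elements
$pq\inv$.  In terms of Stallings graphs, each of these steps
identifies two vertices and then folds.
\end{remark}

\subsection{Infinitely generated subgroups}

In \cite[Theorem~3.16]{MVW}, the intersection of the free factors of
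$K$ containing $H$ is asserted to be a free factor for arbitrary
$H\le K$.  This can fail when neither group is finitely generated,
because an infinite intersection of free factors need not be a free
factor, as Burns, Chau and Solitar showed~\cite{BCS}.  We give an
example for completeness; nothing else depends on it.

\begin{example}
Let $K\le F(a,b)$ be free on $x_i,y_i$ ($i\ge0$), and let $H$ be
generated by the elements $h_i=x_i\inv[x_{i+1},y_i]$.  Replacing
$x_0,\ldots,x_{n-1}$ successively by $h_0,\ldots,h_{n-1}$ gives a
basis $B_n$ of $K$.  The free factor $M_n$ generated by
$B_n\setminus\{y_0,\ldots,y_{n-1}\}$ contains $H$.

Let $g\in\bigcap_n M_n$, and choose $n$ with
$g\in\gp{x_i,y_i\mid i<n}$.  As $g\in M_n$, its reduced word over
$B_n$ involves only $h_0,\ldots,h_{n-1}$ and $x_n$.  If $x_n$
occurred, then substituting $x_n=[x_{n+1},y_n]h_n\inv$ would give a
reduced word over $B_{n+1}$ involving $y_n$, contrary to
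$g\in M_{n+1}$.  Thus $\bigcap_n M_n=H$.

Suppose that $H\leff K$.  Then the quotient of $K$ by the normal
closure of $H$ is free.  In this quotient $x_i=[x_{i+1},y_i]$ for all
$i$, so $x_0$ lies in every term of the lower central series.  By
Magnus's theorem that free groups are residually nilpotent
\cite[Section~I.10]{LS}, it is trivial there.  So $x_0$ lies in the
normal closure of $h_0,\ldots,h_{n-1}$ for some $n$.  But killing
these letters of $B_n$ sends $x_0$ to
$[\cdots[[x_n,y_{n-1}],y_{n-2}],\ldots,y_0]\ne1$, a contradiction.
Hence there is no least free factor of $K$ containing $H$, and no $L$
with $H\lealg L\leff K$.
\end{example}

\section{Abstract properties of subgroups}\label{sec abstract}

We now recover the two general applications in~\cite[Section~4]{MVW}.
The deductions follow that paper closely, except that
Lemma~\ref{transc} is proved directly on words.

\subsection{Closure operators}

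\begin{prop}
Let $\calP$ be a set of subgroups of $F$ that contains $F$ and is
closed under finite intersections and under taking free factors.  Each
finitely generated subgroup $H$ lies in a least member of $\calP$.
This member is algebraic over $H$, and it is computable if membership
in $\calP$ is decidable for finitely generated subgroups.
\end{prop}

\begin{proof}
Each $K\in\calP$ containing $H$ contains $\cl_K(H)$, which belongs to
the finite set $\calP\cap\AlgE(H)$.  So the intersection $C$ of the
members of this set is the least member of $\calP$ containing $H$.
Then $C=\cl_C(H)\in\AlgE(H)$, and $C$ can be found by
Theorem~\ref{criterion}.
\end{proof}

\subsection{Equations over a subgroup}

An \emph{equation} is a word $e(X,Y_1,Y_2,\ldots)$.  An element
$x\in F$ is a \emph{solution} of $e$ over $H$ if, for some
$g_1,g_2,\ldots\in H$, the element $e(X,g_1,g_2,\ldots)$ of $H*\gp X$
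is non-trivial while $e(x,g_1,g_2,\ldots)=1$.  Given a set $\calE$ of
equations, $H$ is \emph{$\calE$-closed} if it contains all solutions
over $H$ of each member of $\calE$.  For instance, $\{X\inv Y_1XY_2\}$
defines the malnormal subgroups, and $\{X^nY_1\mid n\ne0\}$ the pure
ones.

\begin{lem}\label{transc}
If $M\leff K$, then no $x\in K\setminus M$ is a solution of an
equation over $M$.
\end{lem}

\begin{proof}
Take a basis of $K$ extending a basis $C$ of $M$.  Write $x=mym'$,
where $m,m'\in M$ and the reduced word $y$ begins and ends with
letters outside $C^{\pm1}$.  Every non-trivial power of $y$ also
begins and ends with such letters, so it does not cancel against
elements of $M$.  Hence the homomorphism $M*\gp X\to K$ that fixes $M$
and sends $X$ to $y$ is injective.  Now precompose it with the
automorphism that fixes $M$ and sends $X$ to $mXm'$.
\end{proof}

\begin{thm}
Every subgroup $H\le F$ has a least $\calE$-closed extension $K$, and
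$H\lealg K$.  If $H$ is finitely generated, there is a chain
$$
H=H_0\lealg H_1\lealg\cdots\lealg H_n=K,\qquad H_i=\gp{H_{i-1},x_i}.
$$
Moreover, $\rank(K)\le\rank(H)$, and $K$ is the least
$\calE_0$-closed extension of $H$ for some finite
$\calE_0\subseteq\calE$.
\end{thm}

\begin{proof}
Call a subgroup \emph{reachable} if it arises from $H$ in finitely
many steps, each adjoining a solution of a member of $\calE$ over the
subgroup built so far.  Solutions remain solutions over larger
subgroups, so the reachable subgroups form a directed family.  Their
union $K$ is $\calE$-closed, since an equation has finitely many
coefficients, and it lies in every $\calE$-closed extension of $H$.
By Lemma~\ref{transc}, free factors of $K$ are $\calE$-closed as well,
so $H\lealg K$.

If $H$ is finitely generated, then so is $K$ by
Corollary~\ref{finite}.  Hence $K$ is reachable, by steps
$H_i=\gp{H_{i-1},x_i}$.  A free factor of $H_i$ containing $H_{i-1}$
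contains $x_i$ by Lemma~\ref{transc}, so each step is algebraic.  A
basis of $H_{i-1}$ and the element $x_i$ generate $H_i$ and satisfy a
non-trivial relation, so $\rank(H_i)\le\rank(H_{i-1})$.  Finally, take
for $\calE_0$ the equations used in these steps.
\end{proof}

\section{Some open questions}\label{sec open}

We end with two questions that the above arguments do not answer.
\begin{itemize}
\item[(1)] Theorem~\ref{criterion} runs through all of $\calO(H)$,
which can be much larger than $\AlgE(H)$.  Whitehead's method decides
whether a given subgroup is a free factor in polynomial
time~\cite{RVW}.  Can $\AlgE(H)$ be listed in time polynomial in its
cardinality and in the total length of the generators of $H$?
\item[(2)] Which infinitely generated subgroups $H$ have an algebraic
closure in every subgroup that contains them?
\end{itemize}

\end{document}
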